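\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wZ}{\widetilde Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Calkin correspondence for conjugate functions]{Calkin correspondence for conjugate functions with values in symmetric operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
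In this paper we show that the Calkin correspondence can be made compatible with harmonic conjugation. Let $X$ be a trigonometric polynomial with coefficients of $\tau$-finite rank in a semifinite von Neumann algebra $(\cM,\tau)$, and let $\cH X$ be its conjugate. We prove that, after tensoring with one universal weight, the singular value functions of all real linear combinations of $X$ and $\cH X$ are reproduced to any accuracy by a commutative function and its conjugate. Hence norm inequalities for conjugate functions pass from symmetric function spaces $E$ to the operator spaces $E(\cM,\tau)$. They lose nothing after a universal renorming, and at most a factor $3$ in the original norm. In particular, the Hilbert transform constants satisfy $\hbar_p(E(\cM,\tau))\leq 3\hbar_p(E)$ for all $E$, $\cM$ and $p$, and $\hbar_q(L_p(\cM,\tau))=\hbar_q(L_p)$ for all $1<p,q<\infty$ and all infinite-dimensional $\cM$.
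\end{abstract}

\maketitle

\section{Introduction}

Let $\cM$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $\mu(X)$ denote the singular value function of a $\tau$-measurable operator $X$. The Calkin correspondence, which goes back to \cite{Calkin}, attaches to a symmetric Banach function space $E$ on $(0,\infty)$ the operator space
$$E(\cM,\tau)=\{X:\ \mu(X)\in E\},\qquad \|X\|_E=\|\mu(X)\|_E .$$
Kalton and Sukochev \cite{KS} proved that this is a Banach space. Pietsch \cite{Pietsch} found a dyadic form of the correspondence for $\cM=B(H)$. Levitina and Usachev \cite{LU} extended it to semifinite algebras and showed that it transports $\Delta$-norms, completeness and symmetric functionals.

These correspondences treat one operator at a time, and the map $X\mapsto\mu(X)$ is not linear. They therefore do not transport an inequality between an operator-valued function and a linear transform of it. The basic example is the conjugation operator $\cH$, that is, the Hilbert transform on the circle $\T$. For a Banach space $Y$ and $1<p<\infty$, let $\hbar_p(Y)$ be its norm on $L_p(\T;Y)$. By theorems of Burkholder \cite{Burk} and Bourgain \cite{Bour}, $\hbar_p(Y)$ is finite exactly when $Y$ has the UMD property.

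Two long-standing questions about this example were answered very recently. Huang and Sukochev \cite{HS} proved that $E(\cM,\tau)$ is a UMD space whenever $E$ is. Long \cite{Long} proved that for the Schatten class $\cS_p$ the constant $\hbar_p(\cS_p)$ equals the scalar value $\cot\frac{\pi}{2p^*}$ of Pichorides \cite{Pich}, where $p^*=\max\{p,\frac p{p-1}\}$. Earlier, Randrianantoanina \cite{Rand} had found the order of growth of the UMD constants of $\cS_p$.

The aim of the present paper is to prove a correspondence of which both answers are special cases. Let $w$ be the decreasing function on $(0,\infty)$ whose distribution is the measure $\frac{1-t}{t}\,dt$ on $(0,1)$, and put $X^\sharp=X\otimes w$. This changes an order continuous symmetric norm by a factor of at most $3$, and it multiplies each $L_p$-norm by a constant. Let $X$ be a trigonometric polynomial whose coefficients have $\tau$-finite rank. In Theorem \ref{thm_model} we construct a trigonometric polynomial $g$, whose coefficients are real functions on $(0,\infty)$, and a measure preserving map $\Theta$ of $\T$ such that
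\begin{equation}\label{intro_model}
\mu\big((ag+b\cH g)(z)\big)\approx\mu\big((aX+b\cH X)(\Theta(z))^\sharp\big),\qquad z\in\T,
\end{equation}
simultaneously for all real $a,b$ with $a^2+b^2=1$. The error can be made arbitrarily small in $L_p(\T;E)$, for any given $p<\infty$ and order continuous $E$. Thus an operator-valued function and its conjugate have a \emph{commutative model}. Without the weight $w$ the statement is false already for $2\times2$ matrices (Remark \ref{rem_needed}).

It follows that every estimate $\cH:L_p(\T;E)\to L_q(\T;F)$ between order continuous spaces passes to operator spaces, with the same constant for the norms $\|X^\sharp\|$ (Theorem \ref{thm_transfer}). No assumption on Boyd indices or convexity is needed, and $\cM$ need not admit matrix approximations. In particular,
$$\hbar_p(E(\cM,\tau))\leq 3\,\hbar_p(E),\qquad \hbar_q(L_p(\cM,\tau))\leq\hbar_q(L_p(0,\infty)).$$
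The first inequality contains the theorem of Huang and Sukochev. The second is an equality when $\cM$ is infinite-dimensional, and for $q=p$ it gives the value found by Long. To our knowledge, neither a linear bound for general $E$ nor the equality for $q\neq p$ was known. Theorem \ref{thm_ideals} gives a linear bound for ideals of compact operators. We do not obtain a linear bound for the martingale UMD constant. For general Banach spaces that constant and $\hbar_p$ are only quadratically related \cite{LvN}.

The weight $w$ comes from the work of Hein\"avaara \cite{Hein}. He discovered that, in our notation, the operators $(aA+bB)^\sharp$ have a commutative model for any two Hermitian matrices $A,B$. Paunescu, Radulescu and Thom \cite{PRT} constructed his measure in finite von Neumann algebras. These results provide a model at each point of $\T$ separately. Our problem is to choose the models so that they are the boundary values of one analytic function. We solve it by encoding them in a plurisubharmonic function of two variables, approximating its current by an analytic curve, and uniformising the curve. The approximation adapts methods of Demailly \cite{Dem}, Duval and Sibony \cite{DS}, and Shiffman and Zelditch \cite{SZ}.

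The paper is organised as follows. Section \ref{prel} fixes notation and states the results we quote. Section \ref{sec_joint} treats the joint distribution of the real and imaginary parts of one operator. In Section \ref{sec_curves} we construct the analytic curves. In Section \ref{sec_model} we prove \eqref{intro_model}, and in Section \ref{sec_norms} we derive the norm inequalities.

\section{Preliminaries}\label{prel}

We write $\D_r$ for the open disc of radius $r$ centred at $0$, and $\D=\D_1$. The circle $\T$ carries normalised Lebesgue measure, and $d\zeta$ denotes area measure on $\C$.

\subsection{Singular value function and symmetric spaces}

We refer to \cite{FK,LSZ} for $\tau$-measurable operators. The function $\mu(X)$ is the decreasing right-continuous inverse of $s\mapsto\tau(E^{|X|}(s,\infty))$. For a function $f$ on a $\sigma$-finite measure space, $\mu(f)$ is the decreasing rearrangement of $|f|$. By $\cF(\cM,\tau)$ we denote the set of elements of $\cM$ whose support has finite trace. A \emph{step function} is a finite linear combination of characteristic functions of bounded intervals.

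A \emph{symmetric space} is a nonzero Banach space $E$ of measurable functions on $(0,\infty)$ such that $f\in E$ and $\mu(g)\leq\mu(f)$ imply $g\in E$ and $\|g\|_E\leq\|f\|_E$. We write $\|\cdot\|_E=\|\mu(\cdot)\|_E$ for functions and operators alike. The space $E$ is \emph{order continuous} if $f_n\downarrow0$ in $E$ implies $\|f_n\|_E\to0$. We write $g\prec\!\!\prec f$ if $\int_0^t\mu(g)\leq\int_0^t\mu(f)$ for all $t>0$. An order continuous symmetric space has the following standard properties (see \cite[Chapter II]{KPS}, \cite[Chapter 3]{BS}).
\begin{enumerate}
\item[(E1)] $L_1\cap L_\infty$ embeds continuously in $E$.
\item[(E2)] If $f\in E$ and $g\prec\!\!\prec f$, then $g\in E$ and $\|g\|_E\leq\|f\|_E$.
\item[(E3)] $\|\mu(f)-\mu(g)\|_E\leq\|f-g\|_E$ for functions $f,g$ on the same measure space.
\item[(E4)] $\cF(\cM,\tau)$ is dense in $E(\cM,\tau)$.
\end{enumerate}
Property (E3) follows from (E2) and the Lorentz--Shimogaki inequality, and (E4) follows by spectral truncation.

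\subsection{The weight}

Let $\rho(dt)=\frac{1-t}{t}\,dt$ on $(0,1)$. Let $w:(0,\infty)\to(0,1)$ be the decreasing function with distribution $\rho$. Its distribution function is $d(t)=t-1-\log t$, $0<t<1$. We put $X^\sharp=X\otimes w$, an operator affiliated with $\cM\bar\otimes L_\infty(0,\infty)$. Clearly $\mu(X^\sharp)=\mu(\mu(X)\otimes w)$, and
\begin{equation}\label{sharp_Lp}
\|X^\sharp\|_p^p=\frac{1}{p(p+1)}\|X\|_p^p .
\end{equation}

\begin{lem}\label{lem_sharp}
If $E$ is order continuous, then $\frac13\|X\|_E\leq\|X^\sharp\|_E\leq\|X\|_E$ for all $X\in E(\cM,\tau)$.
\end{lem}
\begin{proof}
Let $f=\mu(X)$. Tensoring with $w$ is a contraction for the $L_1$- and $L_\infty$-norms, so $f\otimes w\prec\!\!\prec f$. Restricting the second variable to $(0,1)$ and averaging over it gives $cf\prec\!\!\prec f\otimes w$, where $c=\int_0^1w$. Let $d(t_0)=1$. Then $t_0<\frac16$, and
$$c=t_0+\int_{t_0}^1d(t)\,dt=\frac{(1-t_0)^2}{2}>\frac13 .$$
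Now apply (E2).
\end{proof}

Thus $X\mapsto\|X^\sharp\|_E$ is an equivalent symmetric norm on $E(\cM,\tau)$. We denote the renormed space by $E^\sharp(\cM,\tau)$.

\subsection{Conjugate functions}

For a trigonometric polynomial $X(e^{it})=\sum_{k\geq0}(a_k\cos kt+b_k\sin kt)$ with coefficients in a real or complex Banach space $Y$, we set
$$\cH X(e^{it})=\sum_{k\geq1}(a_k\sin kt-b_k\cos kt),\qquad \cH_\theta X=X\cos\theta+\cH X\sin\theta .$$
The operator $\cH$ commutes with real linear maps applied to the coefficients. If $\hbar_p(Y)<\infty$, then $Y$ is UMD and hence reflexive \cite[Chapters 4, 5]{HNVW}. In particular, a symmetric function or sequence space with $\hbar_p(E)<\infty$ is order continuous.

\subsection{Plurisubharmonic functions}

When $\tau(\mathbf 1)=1$, the Fuglede--Kadison determinant is given by $\log\Delta(S)=\tau(\log|S|)\in[-\infty,\infty)$. If the spectrum of $S$ lies in the open right half-plane, then $\log\Delta(S)=\Re\tau(\log S)$. We normalise Riesz measures so that $\log|\lambda|$ has Riesz measure $\delta_0$. We use the three results below. In the last two, $\Omega\subset\C^2$ is a bidisc and $\psi$ is a bounded plurisubharmonic function on $\Omega$.
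\begin{enumerate}
\item[(P1)] (Brown \cite{Brown}.) If $S$ is a holomorphic $\cM$-valued function on a domain in $\C^d$, then $\log\Delta(S(\cdot))$ is plurisubharmonic or identically $-\infty$.
\item[(P2)] (H\"ormander \cite[Theorem 4.4.2]{Horm}.) For every square integrable $\bar\partial$-closed $(0,1)$-form $\alpha$ on $\Omega$ there is $y$ with $\bar\partial y=\alpha$ and
$$\int_\Omega|y|^2e^{-\psi}\leq C_\Omega\int_\Omega|\alpha|^2e^{-\psi},$$
where $C_\Omega$ depends only on $\Omega$.
\item[(P3)] (Demailly \cite[Proposition 3.1]{Dem}.) Let $\{s_{n,l}\}_l$ be an orthonormal basis of the space of holomorphic functions in $L_2(\Omega,e^{-2n\psi})$, and let $K_n=\sum_l|s_{n,l}|^2$. Then $\frac1{2n}\log K_n\to\psi$ at every point of $\Omega$, and the convergence is bounded on compact sets.
\end{enumerate}
Recall that $K_n(z)$ is the maximum of $|s(z)|^2$ over the unit ball of the space in (P3).

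\section{Joint distribution of the real and imaginary parts}\label{sec_joint}

In this section $\tau(\mathbf 1)=1$. We attach to an operator $Z$ a smooth signed density on $\C$ and prove two inequalities for it. Lemma \ref{lem_wedge} is a smooth form of the positivity theorem of \cite{Hein,PRT}, and we include a short proof. Comparisons with spectral data, as in Lemma \ref{lem_potential}, also underlie \cite{Long}. We claim no priority for the statements of this section.

For $\theta\in\R$, $\zeta\in\C$ and an operator $Z$, write $\zeta_\theta=\Re(e^{-i\theta}\zeta)$ and $Z_\theta=\Re(e^{-i\theta}Z)$. Fix $\delta>0$ and $0\leq\varphi\in C_c^\infty(\D_\delta)$ with integral $1$. Let $\xi$ be the identity function on the probability space $(\C,\varphi\,d\zeta)$, and set
$$\wZ=Z\otimes1+\mathbf 1\otimes\xi,\qquad Z\in\cM .$$
The product trace is again denoted by $\tau$.

\begin{lem}\label{lem_V}
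For every $Z\in\cM$ there is a real smooth function $V_Z$, supported in the disc of radius $\|Z\|+\delta$, such that
\begin{equation}\label{radon}
\int f(\zeta_\theta)V_Z(\zeta)\,d\zeta=\tau(f(\wZ_\theta))
\end{equation}
for all $\theta$ and all locally integrable Borel functions $f$. We have $|V_Z|\leq C_0$, where $C_0$ depends only on $\varphi$. If $Z(\omega)$ is an $\cM$-valued polynomial, then $V_{Z(\omega)}(\zeta)$ is smooth in $(\omega,\zeta)$.
\end{lem}
\begin{proof}
We use the Weyl calculus \cite{And}. Let $\Psi(y)=\tau(\exp(iy_1\Re Z+iy_2\Im Z))$, $y\in\C^2$. For self-adjoint $A,B$ we have $\|e^{A+iB}\|\leq e^{\|A\|}$, so $|\Psi(y)|\leq e^{\|Z\||\Im y|}$. By the Paley--Wiener--Schwartz theorem, $\Psi$ is the Fourier transform of a distribution $W$ supported in the closed disc of radius $\|Z\|$. It is real because $\Psi(-y)=\overline{\Psi(y)}$ on $\R^2$.

Put $V_Z=W*\varphi$. The image of $V_Z\,d\zeta$ under $\zeta\mapsto\zeta_\theta$ and the spectral distribution of $\wZ_\theta$ have the same Fourier transform, which proves \eqref{radon}. The other assertions follow by Fourier inversion. Indeed, $\widehat\varphi$ decreases rapidly, $|\Psi|\leq1$ on $\R^2$, and by Duhamel's formula the $\omega$-derivatives of $\Psi$ grow polynomially in $y\in\R^2$, locally uniformly in $\omega$.
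\end{proof}

The function $V_Z$ may change sign, but its integral over any angle is nonnegative.

\begin{lem}\label{lem_wedge}
For all $\lambda\in\C$ and $\alpha\in\R$ we have
$\int_0^\infty V_Z(\lambda+re^{i\alpha})\,r\,dr\geq0$.
\end{lem}
\begin{proof}
Let $T=\wZ-\lambda$ and $\eps>0$, and put
$$Q(z)=\eps z+\tfrac i2(T+z^2T^*),\qquad v(z)=\log\Delta(Q(z)).$$
For $z=e^{i\theta}$ we have $Q(z)/z=\eps+iT_\theta$. Hence $L(z)=\tau(\log(Q(z)/z))$ is holomorphic near $\T$, and $v=\log|z|+\Re L$ there. By (P1), $v$ is subharmonic, so in $\D$ it lies below the Poisson integral of $v|_\T$. Comparing radial derivatives on $\T$ gives $\partial_rv\geq\Lambda(v|_\T)$, where $\Lambda e^{ik\theta}=|k|e^{ik\theta}$. By the Cauchy--Riemann equations this reads
\begin{equation}\label{DtN}
1+\partial_\theta\Im L-\Lambda\Re L\geq0\quad\text{on }\T .
\end{equation}

By \eqref{radon}, $L(e^{i\theta})=\int\log(\eps+i(\zeta-\lambda)_\theta)V_Z(\zeta)\,d\zeta$. For $\zeta-\lambda=re^{i\alpha}$, the logarithm tends as $\eps\to0$ to
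$$\ell(\theta)=\log r+\log|\cos(\theta-\alpha)|+\tfrac{\pi i}2\sgn\cos(\theta-\alpha).$$
We have $\log|\cos t|=-\log2-\sum_{k\geq1}\frac{(-1)^k}{k}\cos2kt$. Therefore, as distributions on $\R/2\pi\mathbb Z$,
$$1-\Lambda\Re\ell=\pi(\delta_{\alpha-\pi/2}+\delta_{\alpha+\pi/2}),\qquad
\partial_\theta\Im\ell=\pi(\delta_{\alpha-\pi/2}-\delta_{\alpha+\pi/2}).$$
Multiply \eqref{DtN} by a smooth periodic function $\eta\geq0$, integrate, and move $\partial_\theta$ and $\Lambda$ onto $\eta$. Now let $\eps\to0$, using dominated convergence and $\int V_Z=1$. We obtain
$$\int\eta\big(\arg(\zeta-\lambda)-\tfrac\pi2\big)V_Z(\zeta)\,d\zeta\geq0 .$$
Since $\eta$ is arbitrary, the assertion follows in polar coordinates.
\end{proof}

\begin{lem}\label{lem_potential}
For every $\lambda\in\C$,
$$\log\Delta(\lambda-\wZ)\leq\int\log|\lambda-\zeta|\,V_Z(\zeta)\,d\zeta .$$
If $|\lambda|>\|Z\|+\delta$, both sides equal $\log|\lambda|-\Re\sum_{k\geq1}\tau(\wZ^k)/(k\lambda^k)$.
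\end{lem}
\begin{proof}
Let $T=\wZ-\lambda$. Since $\log|\zeta|=\frac1{2\pi}\int_0^{2\pi}\log|2\zeta_\theta|\,d\theta$, formula \eqref{radon} shows that the right-hand side equals
$$\frac1{2\pi}\int_0^{2\pi}\log\Delta(T+e^{2i\theta}T^*)\,d\theta .$$
This is at least $\log\Delta(T)$ by (P1). Next, \eqref{radon} gives
$$\int(y_1\Re\zeta+y_2\Im\zeta)^kV_Z(\zeta)\,d\zeta=\tau\big((y_1\Re\wZ+y_2\Im\wZ)^k\big)$$
for real $y_1,y_2$, and hence for complex ones. So $\int\zeta^kV_Z=\tau(\wZ^k)$, and the second assertion follows by expanding the logarithms.
\end{proof}

\section{Construction of analytic curves}\label{sec_curves}

In this section we show that a family of measures indexed by $\T$ is approximated by the roots of a holomorphic family of polynomials, provided that its potentials have a suitable plurisubharmonic minorant. The \emph{root measure} of a polynomial is the uniform probability measure on its roots, counted with multiplicity.

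\begin{thm}\label{thm_curves}
Let $u$ be plurisubharmonic on $\D_2\times\C$. Let $h\in C^\infty(\D_2\times\C)$ be subharmonic in the second variable, with $u\leq h$. Suppose that
\begin{equation}\label{outer}
u(\omega,\lambda)=h(\omega,\lambda)=\log|\lambda|-\Re\sum_{k\geq1}\frac{c_k(\omega)}{k\lambda^k},\qquad|\lambda|>1,
\end{equation}
where the $c_k$ are holomorphic and $|c_k|\leq1$. Let $\sigma_\omega$ and $\nu$ be the Riesz measures of $h(\omega,\cdot)$ and $u(0,\cdot)$. Then there are monic polynomials $P_j(\omega,\cdot)$, with coefficients holomorphic in $\omega$ near $\overline\D$, whose root measures $\nu_{j,\omega}$ satisfy:
\begin{enumerate}
\item $\nu_{j,\omega}$ is supported in $\D_{25}$ for every $\omega\in\overline\D$;
\item $\nu_{j,\omega}\to\sigma_\omega$ weakly for almost every $\omega\in\T$, and $\nu_{j,0}\to\nu$ weakly;
\item $P_j(0,\cdot)$ has simple roots.
\end{enumerate}
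\end{thm}
\begin{proof}
By \eqref{outer}, $\sigma_\omega$ and $\nu$ are probability measures on $\overline\D$. For $|\lambda|>1$ we have $u=\log|U|$, where
$$U(\omega,\lambda)=\lambda\exp\Big(-\sum_{k\geq1}\frac{c_k(\omega)}{k\lambda^k}\Big)$$
is holomorphic and $|\lambda|-1\leq|U|\leq|\lambda|^2/(|\lambda|-1)$. In particular, $u\leq2$ for $2\leq|\lambda|\leq3$, and $u\geq3$ for $|\lambda|\geq24$. Fix $0<\eps<1$. Below, $C$ denotes constants that depend only on $u$ and $h$. Constants $C'$ may also depend on $\eps$, but not on $n$.

\emph{Step 1: a weight close to $h$ on the circle and to $u$ at the centre.} Put
$$v=h+\eps(|\lambda|^2-26^2-1)+L(|\omega|^2-1).$$
Since $v_{\lambda\bar\lambda}\geq\eps$, we can choose $L\geq1/\eps$ so large that the Levi form of $v$ is positive on $\overline\D_{3/2}\times\overline\D_{26}$. Choose $1<r<\frac32$ with $L(r^2-1)\leq\eps$, and let $\Omega=\D_r\times\D_{26}$. Then $v\leq h$ on $\Omega$, so $\max\{u,v\}=u$ where $|\lambda|>1$. The function
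$$\psi=(1-\eps)\max\{u,v\}+2\eps$$
is bounded and plurisubharmonic on $\Omega$, and
\begin{gather}
\psi\geq u\ \text{ if }2\leq|\lambda|\leq3,\qquad\psi\leq u-\eps\ \text{ if }|\lambda|>24,\qquad\psi\geq u-C\eps\ \text{ on }\Omega,\label{psi1}\\
|\psi-h|\leq C\eps\ \text{ on }\T\times\D_{26}.\label{psi2}
\end{gather}
Also $v(0,\cdot)\leq C-1/\eps$, so
\begin{equation}\label{psi3}
\psi(0,\cdot)\to u(0,\cdot)\ \text{ in }L_1(\D_{26})\ \text{ as }\eps\to0 .
\end{equation}

\emph{Step 2: a holomorphic function close to $U^n$ for large $\lambda$.} Let $0\leq\kappa(\lambda)\leq1$ be smooth, equal to $0$ for $|\lambda|\leq2$ and to $1$ for $|\lambda|\geq3$. By the first inequality in \eqref{psi1}, the form $U^n\bar\partial\kappa$ has norm at most $C'$ in $L_2(\Omega,e^{-2n\psi})$. By (P2) there is $y_n$ such that
$$F_n=\kappa U^n-y_n\ \text{ is holomorphic on }\Omega,\qquad\int_\Omega|y_n|^2e^{-2n\psi}\leq C'.$$
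By the third inequality in \eqref{psi1}, the norm of $F_n$ in $L_2(\Omega,e^{-2n\psi})$ is at most $C'e^{C\eps n}$. With the notation of (P3), it follows that
\begin{equation}\label{Fn}
|F_n|\leq C'e^{C\eps n}K_n^{1/2}\quad\text{on }\Omega .
\end{equation}

\emph{Step 3: a random perturbation.} Let $\xi_l$ be independent standard complex Gaussian variables, and set
$$\gamma_n=\sum_l\xi_ls_{n,l},\qquad G_n=F_n+\gamma_n .$$
The series converges locally uniformly almost surely, and $G_n(z)$ is a complex Gaussian variable with mean $F_n(z)$ and variance $K_n(z)$. For $a\in\C$ and $s>0$, the variable $\log|a+s\xi_1|-\log\max\{|a|,s\}$ is at most $\log(1+|\xi_1|)$. By Jensen's formula, its mean is at least $\EE\min\{0,\log|\xi_1|\}$. Its $L_1$-norm is therefore bounded by an absolute constant. Together with \eqref{Fn}, this gives
$$\EE\Big|\frac1n\log|G_n(z)|-\frac1{2n}\log K_n(z)\Big|\leq C\eps+\frac{C'}n,\qquad z\in\Omega .$$
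Equip $\Sigma=(\T\cup\{0\})\times\overline\D_{25}$ with the product of the measure $d\omega+\delta_0$ and area measure. By (P3),
\begin{equation}\label{Gn}
\limsup_{n\to\infty}\EE\int_\Sigma\Big|\frac1n\log|G_n|-\psi\Big|\leq C\eps .
\end{equation}

Next consider $\Omega'=\D_r\times\{24<|\lambda|<26\}$. By the second inequality in \eqref{psi1}, for every holomorphic $s$ on $\Omega'$,
$$\int_{\Omega'}|s/U^n|^2\leq e^{-2\eps n}\int_{\Omega'}|s|^2e^{-2n\psi}.$$
Note that $y_n$ is holomorphic on $\Omega'$. The mean value inequality shows that $|y_n/U^n|^2$ and $\EE|\gamma_n/U^n|^2=K_n/|U|^{2n}$ are $O(e^{-2\eps n})$ on compact subsets of $\Omega'$. Fix $1<r'<r$ and let $\Gamma=\overline\D_{r'}\times\{|\lambda|=25\}$. A second application of the mean value inequality yields
\begin{equation}\label{Gamma}
\EE\sup_\Gamma|G_n/U^n-1|^2\to0,\qquad n\to\infty .
\end{equation}
By \eqref{Gn}, \eqref{Gamma} and Markov's inequality, there are $n$ and a realisation $G$ of $G_n$ such that
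\begin{equation}\label{G}
\int_\Sigma\Big|\frac1n\log|G|-\psi\Big|\leq C\eps,\qquad|G/U^n-1|<1\ \text{ on }\Gamma .
\end{equation}

\emph{Step 4: the polynomials.} The function $U(\omega,\cdot)$ winds once around $0$ along $|\lambda|=25$. By \eqref{G}, $G(\omega,\cdot)$ has exactly $n$ zeros in $\D_{25}$ for every $\omega\in\D_{r'}$. Let $P(\omega,\cdot)$ be the monic polynomial with these zeros. Their power sums are contour integrals, so the coefficients of $P$ are holomorphic in $\omega$. The root measure of $P(\omega,\cdot)$ is the Riesz measure of $\frac1n\log|G(\omega,\cdot)|$ in $\D_{25}$.

Carry out this construction with $\eps=2^{-j}$, obtaining $n_j$, $G^{(j)}$ and $P_j$. By \eqref{psi2}, \eqref{G} and the convergence of $\sum2^{-j}$, the functions $\frac1{n_j}\log|G^{(j)}(\omega,\cdot)|$ tend to $h(\omega,\cdot)$ in $L_1(\D_{25})$ for almost every $\omega\in\T$. By \eqref{psi3} and \eqref{G}, at $\omega=0$ they tend to $u(0,\cdot)$. So the Riesz measures converge as distributions in $\D_{25}$. All the measures involved have mass $1$ and the limits are supported in $\overline\D$, so they converge weakly. This proves (1) and (2).

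Finally, subtract from $P_j$ a constant which is not a critical value of $P_j(0,\cdot)$. If it is small enough, then for all $\omega\in\overline\D$ the roots stay in $\D_{25}$ and move by at most $1/j$. This gives (3) and preserves (1) and (2).
\end{proof}

The roots of $P_j$ are multivalued functions of $\omega$. A change of variable makes them single-valued without altering their boundary distribution.

\begin{lem}\label{lem_unif}
Let $P(\omega,\cdot)$ be a monic polynomial of degree $n$ with coefficients holomorphic near $\overline\D$, and let $P(0,\cdot)$ have simple roots. Then there are an inner function $\Theta$ with $\Theta(0)=0$ and functions $\lambda_1,\dots,\lambda_n\in H^\infty(\D)$ such that
$$P(\Theta(z),\lambda)=\prod_{l=1}^n(\lambda-\lambda_l(z))$$
for all $z\in\D$ and almost all $z\in\T$. The map $\Theta$ preserves the measure on $\T$.
\end{lem}
\begin{proof}
The zeros of the discriminant in $\D$ form a finite set $B$, and $0\notin B$. Let $\Theta:\D\to\D\setminus B$ be a universal covering map with $\Theta(0)=0$. The roots are locally holomorphic over $\D\setminus B$, so they lift to bounded holomorphic functions $\lambda_l$ on $\D$. The identity passes to radial limits.

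A radial limit of $\Theta$ cannot lie in $\D\setminus B$. Otherwise the end of the radius would stay in one sheet over a small closed disc, and hence in a compact subset of $\D$. Radial limits lie in the finite set $B$ only on a null set. Thus $\Theta$ is inner. Since $\int_\T\Theta^k=\Theta(0)^k=0$ for $k\geq1$, it preserves the measure.
\end{proof}

\section{Calkin correspondence for conjugate functions}\label{sec_model}

In this section we prove the main result. The pair $(\cM,\tau)$ is now an arbitrary von Neumann algebra with a faithful normal semifinite trace.

\begin{thm}\label{thm_model}
Let $X$ be a trigonometric polynomial with coefficients in $\cF(\cM,\tau)$. Let $E$ be an order continuous symmetric space, $1\leq p<\infty$ and $\eps>0$. Then there exist a trigonometric polynomial $g$, whose coefficients are real step functions on $(0,\infty)$, and an inner function $\Theta$ with $\Theta(0)=0$, such that
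$$\Big(\int_\T\sup_{\theta\in\R}\Big\|\mu\big(\cH_\theta g(z)\big)-\mu\big(\cH_\theta X(\Theta(z))^\sharp\big)\Big\|_E^p\,dz\Big)^{1/p}<\eps .$$
\end{thm}
\begin{proof}
The map $X\mapsto\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ is real linear. It preserves singular value functions if $M_2(\cM)$ carries the trace $\tau\otimes\frac12\mathrm{Tr}$. So we may assume that the coefficients $a_k,b_k$ of $X$ are self-adjoint. They lie in a corner of finite trace, so we may also assume that $m=\tau(\mathbf 1)<\infty$. Put
$$Z(\omega)=a_0+\sum_{k\geq1}(a_k-ib_k)\omega^k .$$
Then $Z(0)$ is self-adjoint, and $Z(\omega)_\theta=\cH_\theta X(\omega)$ on $\T$. After scaling, $\|Z(\omega)\|\leq\frac12$ on $\D_2$.

Fix $0<\delta<\frac12$. We apply Section \ref{sec_joint} to the normalised trace $\tau_0=\tau/m$, and write $V_\omega=V_{Z(\omega)}$. These functions are supported in $\D$. Singular value functions are still taken with respect to $\tau$. For a positive measure or density $\sigma$ on $\C$, let $\mu_\theta(\sigma)$ be the decreasing rearrangement of $|\zeta_\theta|$ with respect to $\sigma$.

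\emph{Step 1: a model at each point.} For $\zeta\neq0$ define
$$S_\omega(\zeta)=\int_1^\infty V_\omega(s\zeta)(s-1)\,ds .$$
Lemma \ref{lem_wedge}, with $\lambda=\zeta$ and $\alpha=\arg\zeta$, shows that $S_\omega\geq0$. The substitution $s=1/t$ shows that $S_\omega$ is the density of the image of $V_\omega\,d\zeta\otimes\rho(dt)$ under $(\zeta,t)\mapsto t\zeta$. By \eqref{radon}, therefore,
$$\mu_\theta(mS_\omega)=\mu\big(\wZ(\omega)_\theta^{\,\sharp}\big).$$
Moreover $|\mu(\wZ(\omega)_\theta)-\mu(Z(\omega)_\theta)|\leq\delta\chi_{(0,m)}$. By (E3) and Lemma \ref{lem_sharp},
\begin{equation}\label{err1}
\big\|\mu_\theta(mS_\omega)-\mu\big(\cH_\theta X(\omega)^\sharp\big)\big\|_E\leq\delta\|\chi_{(0,m)}\|_E,\qquad\omega\in\T .
\end{equation}

\emph{Step 2: reduction to finite mass.} Let $\beta\in C_c^\infty(\D_2)$ satisfy $0\leq\beta\leq1$ and $\beta=1$ on $\overline\D$. For $N\geq2$ put $J(\zeta)=C_0N^2\beta(N\zeta)$ and
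$$S^N_\omega(\zeta)=\int_1^NV_\omega(s\zeta)(s-1)\,ds+J(\zeta).$$
For $|\zeta|\geq1/N$ the integral equals $S_\omega(\zeta)$. For $|\zeta|<1/N$ its modulus is at most $J(\zeta)$. Thus $S^N_\omega\geq0$. This function is smooth in $(\omega,\zeta)$ and supported in $\D$, and its mass
$$b=\rho\big((\tfrac1N,1)\big)+\int J$$
does not depend on $\omega$.

The densities $S_\omega^N$ and $S_\omega$ agree for $|\zeta|\geq2/N$, and both are at most $5C_0|\zeta|^{-2}$. With respect to either density, $\zeta\chi_{\{|\zeta|<2/N\}}$ therefore has norm $O(1/N)$ in $L_1\cap L_\infty$. Compare both rearrangements with that of $\zeta_\theta\chi_{\{|\zeta|\geq2/N\}}$. By (E1) and (E3),
\begin{equation}\label{err2}
\|\mu_\theta(mS^N_\omega)-\mu_\theta(mS_\omega)\|_E\leq C_1/N .
\end{equation}
Here and below, $C_1$ does not depend on $N$, $\omega$ or $\theta$.

\emph{Step 3: the plurisubharmonic minorant.} On $\D_2\times\C$ define
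\begin{align*}
h(\omega,\lambda)&=\frac1b\int\log|\lambda-\zeta|\,S^N_\omega(\zeta)\,d\zeta,\\
u(\omega,\lambda)&=\frac1b\int_{1/N}^1\log\Delta\big(\lambda-t\wZ(\omega)\big)\,\rho(dt)+\frac1b\int\log|\lambda-\zeta|\,J(\zeta)\,d\zeta .
\end{align*}
The function $h$ is smooth and subharmonic in $\lambda$, with Riesz measure $\sigma_\omega=b^{-1}S^N_\omega\,d\zeta$. The function $u$ is plurisubharmonic by (P1). Apply Lemma \ref{lem_potential} at the point $\lambda/t$, add $\log t$ to both sides, and integrate against $\rho$ over $(\frac1N,1)$. This gives $u\leq h$. It also gives \eqref{outer}, with
$$c_k(\omega)=\frac1b\Big(\tau_0\big(\wZ(\omega)^k\big)\int_{1/N}^1t^k\rho(dt)+\int\zeta^kJ(\zeta)\,d\zeta\Big).$$
These functions are holomorphic and bounded by $1$. So Theorem \ref{thm_curves} applies.

The operator $\wZ(0)$ is normal, with imaginary part $\mathbf 1\otimes\Im\xi$. Hence the Riesz measure $\nu$ of $u(0,\cdot)$ is given by
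$$b\nu=\int_{1/N}^1\big(\text{spectral distribution of }t\wZ(0)\big)\,\rho(dt)+J\,d\zeta .$$
Since $|\Im\xi|\leq\delta$, and $J$ has mass at most $4\pi C_0$ and is supported in $\D_{2/N}$,
\begin{equation}\label{err3}
\|\mu_{\pi/2}(mb\nu)\|_E\leq\delta\|\chi_{(0,m)}\|_E+C_1/N .
\end{equation}

\emph{Step 4: the commutative analytic function.} Let $P_j$ be given by Theorem \ref{thm_curves}, and let $n_j$ be its degree. Let $\Theta_j$ and $\lambda_{j,l}$ be given by Lemma \ref{lem_unif}. Divide $(0,mb)$ into $n_j$ intervals $I_{j,l}$ of equal length, and set
$$f_j(z)=\sum_{l=1}^{n_j}\lambda_{j,l}(z)\chi_{I_{j,l}} .$$
This is a bounded analytic function with values in a finite-dimensional space of step functions. For $z=0$ and almost every $z\in\T$, the distribution of $f_j(z)$ on $(0,mb)$ is $mb\,\nu_{j,\Theta_j(z)}$.

Suppose that probability measures $\nu_j$ on $\overline\D_{25}$ converge weakly to $\sigma$. By Skorokhod's representation theorem, $mb\nu_j$ and $mb\sigma$ are the distributions of uniformly bounded functions on $(0,mb)$ which converge almost everywhere. By order continuity these functions converge in $E$. Then (E3) gives
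$$\sup_\theta\|\mu_\theta(mb\nu_j)-\mu_\theta(mb\sigma)\|_E\to0 .$$
We apply this to the limits in Theorem \ref{thm_curves}(2). Using bounded convergence in $\omega$ and the fact that each $\Theta_j$ preserves the measure, we obtain
\begin{gather}
\int_\T\sup_\theta\big\|\mu(f_j(z)_\theta)-\mu_\theta(mS^N_{\Theta_j(z)})\big\|_E^p\,dz\to0,\label{err4}\\
\|\Im f_j(0)\|_E\to\|\mu_{\pi/2}(mb\nu)\|_E .\label{err5}
\end{gather}

Let $g_j=\Re f_j$ on $\T$. Then $\cH g_j=\Im f_j-\Im f_j(0)$, so
$$\cH_\theta g_j(z)=f_j(z)_\theta-\Im f_j(0)\sin\theta .$$
By (E3) and \eqref{err1}--\eqref{err5}, the quantity to be estimated, with $g=g_j$ and $\Theta=\Theta_j$, is at most
$$2\delta\|\chi_{(0,m)}\|_E+2C_1/N+o(1),\qquad j\to\infty .$$
Choose first $\delta$, then $N$, and then $j$, so that this is less than $\eps$. Fej\'er means commute with $\cH$, and those of $g_j$ and $\cH g_j$ converge in $L_p(\T;E)$. By (E3), a Fej\'er mean of $g_j$ of high order is the required polynomial $g$.
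\end{proof}

\begin{rem}\label{rem_needed}
The theorem is false without the weight $w$. Let $A,B\in M_2(\C)$ be anticommuting self-adjoint unitaries, let $\tau$ be the normalised trace, and let $X(e^{it})=A\cos t+B\sin t$. Then $\mu(\cH_\theta X(\omega))=\chi_{(0,1)}$ for all $\theta$ and $\omega$. A model in $E=L_1\cap L_4$ would provide complex functions $f$ for which $\int|f_\theta|$, $\int|f_\theta|^2$ and $\int|f_\theta|^4$ tend to $1$ uniformly in $\theta$. Averaging over $\theta$ gives $\int|f|\to\frac\pi2$, $\int|f|^2\to2$ and $\int|f|^4\to\frac83$. This contradicts H\"older's inequality $(\int|f|^2)^3\leq(\int|f|)^2\int|f|^4$.
\end{rem}

\section{Calkin correspondence and the norm of the conjugation operator}\label{sec_norms}

In this section we deduce norm inequalities from Theorem \ref{thm_model}, first for function spaces and then for sequence spaces.

\subsection{Symmetric operator spaces}

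\begin{thm}\label{thm_transfer}
Let $E$ and $F$ be order continuous symmetric spaces, and let $0<p,q<\infty$. Suppose that
$$\|\cH g\|_{L_q(\T;F)}\leq C\|g\|_{L_p(\T;E)}$$
for all trigonometric polynomials $g$ whose coefficients are real step functions. Then for every $(\cM,\tau)$ and every trigonometric polynomial $X$ with coefficients in $\cF(\cM,\tau)$,
\begin{align*}
\|\cH X\|_{L_q(\T;F^\sharp(\cM,\tau))}&\leq C\|X\|_{L_p(\T;E^\sharp(\cM,\tau))},\\
\|\cH X\|_{L_q(\T;F(\cM,\tau))}&\leq3C\|X\|_{L_p(\T;E(\cM,\tau))}.
\end{align*}
\end{thm}
\begin{proof}
Apply Theorem \ref{thm_model} to the space $E\cap F$, with exponent $\max\{1,p,q\}$ and $\eps=1/k$. This gives $g_k$ and $\Theta_k$. Take $\theta=0$ and $\theta=\pi/2$. Since $\Theta_k$ preserves the measure,
$$\|g_k\|_{L_p(\T;E)}\to\|X\|_{L_p(\T;E^\sharp(\cM,\tau))},\qquad
\|\cH g_k\|_{L_q(\T;F)}\to\|\cH X\|_{L_q(\T;F^\sharp(\cM,\tau))}.$$
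This proves the first inequality. The second follows from Lemma \ref{lem_sharp}.
\end{proof}

The same proof applies with $\cH$ replaced by any $\cH_\theta$.

\begin{cor}\label{cor_linear}
Let $1<p<\infty$, and let $E$ be a symmetric space with $\hbar_p(E)<\infty$. For every $(\cM,\tau)$,
$$\hbar_p(E^\sharp(\cM,\tau))\leq\hbar_p(E),\qquad\hbar_p(E(\cM,\tau))\leq3\,\hbar_p(E).$$
If $\cM$ is atomless and $\tau(\mathbf 1)=\infty$, then also $\hbar_p(E)\leq\hbar_p(E(\cM,\tau))$.
\end{cor}
\begin{proof}
The space $E$ is order continuous. By (E4), trigonometric polynomials with coefficients in $\cF(\cM,\tau)$ are dense in $L_p(\T;E(\cM,\tau))$. So the upper bounds follow from Theorem \ref{thm_transfer} with $F=E$ and $q=p$. Under the last assumption, $\cM$ contains orthogonal projections with any prescribed finite traces. Hence every finite-dimensional space of step functions in $E$ embeds isometrically in $E(\cM,\tau)$. Step functions are dense in $E$, and the lower bound follows.
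\end{proof}

\begin{cor}\label{cor_Lp}
If $\cM$ is infinite-dimensional, then
$$\hbar_q(L_p(\cM,\tau))=\hbar_q(L_p(0,\infty)),\qquad1<p,q<\infty .$$
In particular, $\hbar_p(L_p(\cM,\tau))=\cot\frac{\pi}{2p^*}$.
\end{cor}
\begin{proof}
By \eqref{sharp_Lp}, the norm of $L_p^\sharp(\cM,\tau)$ is a multiple of that of $L_p(\cM,\tau)$. So Corollary \ref{cor_linear} gives the inequality ``$\leq$''. Conversely, $\cM$ contains infinitely many orthogonal nonzero projections of finite trace. They span an isometric copy of $\ell_p$, and $\hbar_q(\ell_p)=\hbar_q(L_p(0,\infty))$. For $q=p$, use real-valued functions in Theorem \ref{thm_transfer}. By Fubini's theorem the constant is then the scalar one, which was computed in \cite{Pich}.
\end{proof}

\subsection{Ideals of compact operators}

For a symmetric Banach sequence space $E$, let $\cS_E\subset B(H)$ be the associated ideal. The commutative model lives on $(0,\infty)$, and we return to sequences by Poisson sampling, in the spirit of \cite{JMST}.

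\begin{thm}\label{thm_ideals}
For every $1<p<\infty$ there is a constant $C_p$ such that
$$\hbar_p(E)\leq\hbar_p(\cS_E)\leq C_p\,\hbar_p(E)$$
for all symmetric Banach sequence spaces $E$. One can take $C_2=19$.
\end{thm}
\begin{proof}
The first inequality follows by restricting to diagonal operators. For the second, assume $\hbar_p(E)<\infty$. Then $E$ is order continuous and $E\subset c_0$. Let $s_1<s_2<\dots$ be the points of a Poisson process of intensity $1$ on $(0,\infty)$. Let $\widehat E$ be the space of measurable functions for which
$$\|f\|_{\widehat E}=\big(\EE\|\{f(s_i)\}_i\|_E^p\big)^{1/p}<\infty .$$
Since $E\subset c_0$, such functions have finite distribution functions. The decreasing rearrangement of $\{f(s_i)\}_i$ then has the same law as $\{\mu(s_i,f)\}_i$, so the norm is symmetric. Absolutely convergent series converge in $\widehat E$, and dominated convergence shows that $\widehat E$ is order continuous. By construction $\widehat E$ embeds isometrically in an $E$-valued $L_p$-space. Fubini's theorem therefore gives $\hbar_p(\widehat E)\leq\hbar_p(E)$.

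Let $x_1\geq x_2\geq\dots\geq0$ be finitely supported, and let $f=\sum_jx_j\chi_{[j-1,j)}$. Let $N_j$ be the number of points in $[j-1,j)$. By Jensen's inequality,
$$\|f\|_{\widehat E}\geq\EE\|\{x_j\chi_{\{N_j\geq1\}}\}_j\|_E\geq(1-e^{-1})\|x\|_E .$$
Put $N^*=\sup_k\frac1k\sum_{j\leq k}N_j$. At most $kN^*$ of the values $f(s_i)$ exceed $x_{k+1}$. So their decreasing rearrangement is dominated by the sequence in which each $x_j$ is repeated $\lceil N^*\rceil$ times. Doob's inequality for the reversed martingale of averages now gives
$$\|f\|_{\widehat E}\leq\|1+N^*\|_p\|x\|_E\leq\Big(1+\frac p{p-1}\|N_1\|_p\Big)\|x\|_E .$$
Thus the norms of $\cS_E$ and $\widehat E(B(H),\mathrm{Tr})$ are equivalent, with these constants, on the operators of finite rank. Those are dense in $\cS_E$. Corollary \ref{cor_linear}, applied to $\widehat E$, proves the theorem with
$$C_p=\frac{3}{1-e^{-1}}\Big(1+\frac p{p-1}\|N_1\|_p\Big).$$
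Since $\|N_1\|_2=\sqrt2$, we have $C_2<19$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} R. F. V. Anderson, \emph{The Weyl functional calculus}, J. Funct. Anal. \textbf{4} (1969), 240--267.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{Bour} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. \textbf{21} (1983), 163--168.

\bibitem{Brown} L. G. Brown, \emph{Lidskii's theorem in the type II case}, Geometric Methods in Operator Algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. 123, 1986, 1--35.

\bibitem{Burk} D. L. Burkholder, \emph{A geometric condition that implies the existence of certain singular integrals of Banach-space-valued functions}, Conference on Harmonic Analysis in Honor of Antoni Zygmund, Wadsworth, 1983, 270--286.

\bibitem{Calkin} J. W. Calkin, \emph{Two-sided ideals and congruences in the ring of bounded operators in Hilbert space}, Ann. of Math. \textbf{42} (1941), 839--873.

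\bibitem{Dem} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

\bibitem{DS} J. Duval and N. Sibony, \emph{Polynomial convexity, rational convexity, and currents}, Duke Math. J. \textbf{79} (1995), 487--513.

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{Hein} O. Hein\"avaara, \emph{Tracial joint spectral measures}, arXiv:2310.03227.

\bibitem{Horm} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{HS} J. Huang and F. Sukochev, \emph{The UMD property of symmetric operator spaces}, arXiv:2609.14282.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach Spaces}, Vol. I, Springer, 2016.

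\bibitem{JMST} W. B. Johnson, B. Maurey, G. Schechtman and L. Tzafriri, \emph{Symmetric structures in Banach spaces}, Mem. Amer. Math. Soc. \textbf{217} (1979).

\bibitem{KS} N. Kalton and F. Sukochev, \emph{Symmetric norms and spaces of operators}, J. Reine Angew. Math. \textbf{621} (2008), 81--121.

\bibitem{KPS} S. G. Krein, Yu. I. Petunin and E. M. Semenov, \emph{Interpolation of Linear Operators}, Amer. Math. Soc., 1982.

\bibitem{LU} G. Levitina and A. Usachev, \emph{Pietsch correspondence for symmetric functionals on Calkin operator spaces associated with semifinite von Neumann algebras}, arXiv:2003.02499.

\bibitem{Long} Z. Long, \emph{Sharp noncommutative Hilbert and Riesz inequalities: classification and spectral corrections}, arXiv:2610.10158.

\bibitem{LSZ} S. Lord, F. Sukochev and D. Zanin, \emph{Singular Traces: Theory and Applications}, De Gruyter, 2013.

\bibitem{LvN} E. Lorist and J. van Neerven, \emph{The bounds $\hbar_{p,X}\lesssim(\beta_{p,X})^2$ and $\beta_{p,X}\lesssim(\hbar_{p,X})^2$ are sharp}, arXiv:2609.10444.

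\bibitem{PRT} L. Paunescu, F. Radulescu and A. Thom, \emph{The Bessis--Moussa--Villani conjecture in finite von Neumann algebras}, arXiv:2611.23122.

\bibitem{Pich} S. K. Pichorides, \emph{On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov}, Studia Math. \textbf{44} (1972), 165--179.

\bibitem{Pietsch} A. Pietsch, \emph{Traces on operator ideals and related linear forms on sequence ideals (part I)}, Indag. Math. \textbf{25} (2014), 341--365.

\bibitem{Rand} N. Randrianantoanina, \emph{Non-commutative martingale transforms}, J. Funct. Anal. \textbf{194} (2002), 181--212.

\bibitem{SZ} B. Shiffman and S. Zelditch, \emph{Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Comm. Math. Phys. \textbf{200} (1999), 661--683.

\end{thebibliography}

\end{document}
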